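# A short proof of the Benkart–Cho–Moon bijection for $A_2$-webs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benkart, Cho and Moon defined a map from rectangular semistandard tableaux to $A_2$-webs and proved that it is a bijection onto the nonelliptic webs. We give a short proof for the same map. Nonellipticity reduces to excluding one kind of quadrilateral. Injectivity follows from a closed formula for the depth of a face. The enumeration of nonelliptic webs, which the original proof quotes, follows by inclusion–exclusion. We use only Euler's formula and textbook properties of the Robinson–Schensted correspondence.

## 1. Introduction

A *web* is a directed graph embedded in a disc, up to isotopy, in which boundary vertices have degree one, interior vertices have degree three, and every vertex is a source or a sink. Boundary sinks are marked $+$ and boundary sources $-$. We draw the disc as a rectangle.

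A web is *nonelliptic* if every internal face has at least six edges. Every component then reaches the boundary, since by Euler's formula an innermost closed component would enclose a smaller face. The *depth* of a face is the least number of edges crossed by a path from it to the face along the left side of the rectangle.

Fix $n,k\ge 0$ with $m=3n-2k\ge0$. The map $\Phi$ of Benkart, Cho and Moon is recalled in Section 2.

**Theorem** ([BCM, Theorem 3.4]). *The map $\Phi$ is a bijection from the semistandard tableaux of shape $(3^n)$ and type $\{1^2,\dots,k^2,k+1,\dots,3n-k\}$ onto the nonelliptic webs with $k$ signs $+$ on the top and $m$ signs $-$ on the bottom.*

**Previous work.** The two sets have the same size by Kuperberg's theorem [K, Theorem 6.1], as restated by Petersen, Pylyavskyy and Rhoades [PPR]. Khovanov and Kuperberg [KK] gave a recursive bijection whose inverse is read from depths. Tymoczko [T] gave a direct construction by arc diagrams, which is the case $k=0$. Other constructions are due to Russell [R] and Westbury [W], and more recently to Bo et al. [B] and to Gainutdinov, Jacobsen and Li [GJL]. These use different rules from $\Phi$.

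The only proof I know for $\Phi$ itself is the one in [BCM]. It proves nonellipticity by a case analysis built on Tymoczko's nonellipticity theorem. It proves injectivity by combining her depth theorem with a study of zigzag trips and bumping pairs in permutation diagrams. For surjectivity it quotes Kuperberg's count.

**What is new.** Each of the three parts receives a short direct proof.

1. No three curves of the diagram meet pairwise. This leaves one possible kind of small face, which a single traversal of its boundary excludes (Section 3).
2. The depth of a face is the number of arcs over it plus the largest number of disjoint strands to its left (Section 4). This formula replaces Sections 5 and 6 of [BCM].
3. Webs and tableaux satisfy the same inclusion–exclusion recurrence (Section 5). I have not seen this proof of Kuperberg's count elsewhere.

No result about webs is assumed. A reader content to quote the count, as [BCM] does, can stop after Section 4.

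Several ingredients are borrowed, and are reproved where needed. Property (A) below and the accounting of edges at crossings come from [T, BCM], and (D) plays the role of [BCM, Lemma 4.5]. The arc term in the depth formula is Tymoczko's circle depth. The Euler count and the local operations in Section 5 go back to [K, KK], and contracting forks at descents is used in [R].

**Facts quoted.** Let $\pi$ be a permutation with Robinson–Schensted recording tableau $R$.

- The longest decreasing subsequence of $\pi$ has length equal to the number of rows of $R$. The longest increasing subsequence of $\pi(1),\dots,\pi(j)$ has length equal to the number of entries $\le j$ in the first row of $R$ [Sch].
- We have $\pi(j)>\pi(j+1)$ exactly when $j+1$ lies in a lower row of $R$ than $j$ [St, Lemma 7.23.1].
- Inverting $\pi$ exchanges its insertion and recording tableaux [St, Theorem 7.13.1].

## 2. The map $\Phi$

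The step numbers refer to [BCM, Section 3.2].

### Labels (Steps 1–4)

Call $\lambda\in\Lambda=\mathbb Z^3/\mathbb Z(1,1,1)$ *dominant* if $\lambda_1\ge\lambda_2\ge\lambda_3$. For a sign string $s$, a *walk of type $s$* is a sequence of dominant points from $0$ to $0$ whose $i$th step is one of $s_ie_1,s_ie_2,s_ie_3$.

Given a tableau $T$, let $c_1,c_2,c_3$ be the column lengths of its subtableau of entries $\le i$. As $i$ runs from $0$ to $k+m$, the points $(-c_3,-c_2,-c_1)$ form a walk of type $+^k-^m$, because a repeated entry lengthens two different columns and $e_1+e_2+e_3=0$. The steps say which columns to lengthen, so every walk of this type comes from exactly one $T$.

Number the vertices on each boundary line from left to right. Give top vertex $i$ the label $j$ if the $i$th step is $e_j$. Give bottom vertex $i$ the label $j$ if the $i$th step from the end is $-e_j$. The labels determine $T$.

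Both label words are *lattice words*: every prefix has at least as many 1s as 2s, and at least as many 2s as 3s. Their contents agree in $\Lambda$. A lattice word encodes the standard tableau in which the row of $i$ is the $i$th letter, and our two words encode the tableaux $T^+$ and $T^-$ of [BCM].

### Arcs (Steps 5–8)

On each boundary line, take the 3s from left to right and join each to the nearest unused 2 on its left by a *right arc*. Then take the 2s just used from left to right and join each to the nearest unused 1 on its left by a *left arc*. The lattice property makes these choices possible.

Vertices on no arc are *free*. On either line, "under an arc" means between the arc and that line. Since we always choose the nearest unused vertex, we have:

**(A)** *The left arcs are pairwise disjoint, and so are the right arcs. A free vertex under a left arc has label 2. A free vertex under a right arc has label 1.*

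The free labels on each line form a lattice word in 1 and 2. It suffices to check this just before each free 1 and at the end of the line. No left arc passes over such a point, so the non-free 1s and 2s to its left are equally numerous, and the inequality is inherited from the full word. The two free words have the same content, since we removed equally many 1s, 2s and 3s from each full word.

### Strands (Steps 9–10)

Let $\sigma$ be the permutation whose recording and insertion tableaux are encoded by the top and bottom free words, respectively. Join the $i$th free top vertex to the $\sigma(i)$th free bottom vertex by a *strand*.

Cut the rectangle into three horizontal bands. Draw the arcs as semicircles inside the outer bands. Draw each strand vertically in the outer bands and straight across the middle band.

For a set $I$ of strands, let $\ell(I)$ be the largest number of pairwise disjoint strands in $I$. Two strands cross exactly when they form an inversion of $\sigma$. The quoted facts, applied to $\sigma$ and $\sigma^{-1}$, therefore give the following on either boundary line.

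**(B)** *No three strands cross pairwise.*

**(C)** *If $I$ consists of the strands at the first $j$ free vertices, then $\ell(I)$ is the number of 1s among their labels.*

**(D)** *The strands at a run of consecutive free vertices with weakly decreasing labels are pairwise disjoint.*

Call the arcs and strands *curves*. Two curves meet at most once.

**Lemma 1.** *No three curves meet pairwise.*

*Proof.* By (A), two arcs that meet are a left and a right arc on the same line, and no third arc or strand meets both. Two strands that meet the same arc are disjoint by (D), since the free labels under an arc are all equal. Three strands are excluded by (B). ∎

### The web (Step 11)

Lift each common end of two arcs slightly off the boundary, and join it to its boundary vertex by a short *stem*. Orient strands upward, bottom arcs and stems toward their common end, and top arcs and stems away from it. Call this diagram $D$.

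Split every crossing into a sink, which takes the two incoming edges, and a source, which takes the two outgoing edges. Join them by a *new edge*. The result is the web $\Phi(T)$, and its faces correspond to those of $D$.

Two of the four corners at a crossing lie between an incoming and an outgoing edge. Call them *lateral*. One is on the left of both oriented curves and the other is on the right of both. The new edge separates these two corners.

Reflecting top to bottom and reversing all arrows preserves the drawing rules and (A)–(D). So arguments about the outer bands need only be given for the lower one.

**Remark (agreement with [BCM]).** We have streamlined the description in two places without changing the map.

First, [BCM] selects the non-free vertices in a preliminary pass, in which the 2s choose their 1s in a different order, and then draws arcs on the selected vertices by our rule. The set of chosen 1s does not depend on the order. Indeed, if two successive choosers prefer different 1s, each gets its preference. If they prefer the same 1, then in either order they take it and the next unused 1 to its left.

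Second, [BCM] draws the diagram of $\sigma$ between the two arc systems and requires strands to cross as few arcs as possible. Ours cross only the arcs over their ends, which is unavoidable. By Lemma 1 the curves crossing a given curve are pairwise disjoint, so the order of the crossings along it is forced.

## 3. The web is nonelliptic

**Proposition 2.** *Every internal face of $\Phi(T)$ has at least six edges.*

*Proof.* Let $F$ be an internal face of $D$. Two curves meet at most once, so Lemma 1 shows that $F$ has at least four sides. In $\Phi(T)$ it gains one edge for each lateral corner, and its number of edges is even because webs are bipartite. We therefore need only exclude a quadrilateral $F$ with no lateral corner.

Traverse such an $F$ counterclockwise. We move alternately with and against the arrows. If all four sides lay on strands, $F$ would be a convex polygon in the middle band whose boundary goes up, down, up, down, which is impossible. So we may assume that $F$ has a side on a bottom arc.

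Drop vertically from a generic point of $F$ in the lower band. Since $F$ is internal, we reach an arc side, and our traversal runs rightward along this side. Left arcs point rightward, right arcs point leftward, and arcs that meet are of different kinds. By alternation, we therefore move rightward along the whole maximal run of arc sides containing this one.

This run cannot close up, so it is preceded and followed by strand sides. We turn left at every crossing. Hence we come down the first strand, against its arrow, and go up the second, with its arrow. By alternation the run begins with a left arc and ends with a right arc. The four sides of $F$ are thus

$$\text{strand},\quad\text{left arc},\quad\text{right arc},\quad\text{strand},$$

and the two strands cross at the remaining corner.

But the free vertices from the first strand to the second lie first under the left arc and then under the right arc. By (A) their labels read $2\cdots2\,1\cdots1$. By (D) the two strands are disjoint, a contradiction. ∎

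## 4. The web determines the tableau

For a point $p$ not on $D$, let $c(p)$ be the number of arcs under which $p$ lies, and let $I(p)$ be the set of strands to its left. Put

$$h(p)=c(p)+\ell\bigl(I(p)\bigr).$$

This function is constant on faces and vanishes on the leftmost face. Moreover:

**(E)** *As we move rightward along either boundary line past a vertex labelled 1, 2 or 3, the function $h$ changes by $+1$, $0$ or $-1$, respectively.*

At a free vertex this is (C). At any other vertex we respectively enter a left arc, exchange a left arc for a right arc, or leave a right arc.

**Proposition 3.** *The depth in $\Phi(T)$ of the face containing $p$ is $h(p)$.*

*Proof.* **Depth is at least $h$.** It suffices to show that $h$ changes by at most 1 across every edge. This is clear for edges of $D$. Crossing a new edge, in the appropriate direction, amounts to crossing two curves from their left sides to their right sides.

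In the middle band this adds two crossing strands to $I$. A disjoint family contains at most one of them, so $h$ grows by 0 or 1.

In the lower band a left arc contributes $+1$ and a right arc contributes $-1$. By (A) and (C), a strand contributes $0$ if it crosses a left arc and $+1$ if it crosses a right arc. The possible totals are $1-1$, $1+0$ and $-1+1$.

**Depth is at most $h$.** Take $p$ generic in its face and move vertically into the middle band. This crosses $c(p)$ edges and does not change $I(p)$. It now suffices to show that, from a point $p$ of the middle band with $I=I(p)\neq\varnothing$, we can lower $\ell(I)$ by crossing one edge within that band.

Write $s<t$ if the strand $s$ lies entirely to the left of the strand $t$. Then $\ell(I)$ is the size of a longest chain in $I$, so deleting all maximal elements of $I$ lowers it by one. The maximal elements cross pairwise, so by (B) there are at most two.

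If there is only one, move horizontally left from $p$. It is the first strand we meet, and we cross it.

Suppose there are two, $s$ and $t$, crossing at $z$. Every other strand $u$ has $p$ and $z$ on the same side:

- If $u\in I$, then $u<s$ or $u<t$, so $u$ is to the left of $z$.
- If $u\notin I$, then by (B) it is disjoint from one of the two, say $s$. Since $p$ is to the right of $s$ and to the left of $u$, we have $s<u$. So $u$ is to the right of $z$.

The segment from $p$ to $z$ therefore meets no strand before $z$, and it arrives in the lateral corner on the right. Crossing the new edge at $z$ deletes both $s$ and $t$ from $I$. ∎

By (E) and Proposition 3, the depths in $\Phi(T)$ determine all the labels, and hence $T$. So $\Phi$ is injective.

## 5. Counting the webs

Let $N(s)$ be the number of nonelliptic webs whose boundary, read clockwise from a fixed base point, is the sign string $s$. Let $P(s)$ be the number of walks of type $s$. We show that $N(s)=P(s)$.

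A *gap* is the part of the boundary of the disc between two consecutive boundary vertices. Its *length* is the number of edges met in going around its face, or $\infty$ if that face also contains another gap. A finite length is odd between opposite signs and even between equal signs.

**Lemma 4.** *Neither $N(s)$ nor $P(s)$ depends on the order of the signs.*

*Proof.* We exchange two adjacent opposite signs.

For walks, compare the two-step routes of types $+-$ and $-+$ between dominant points $\lambda$ and $\mu=\lambda+e_i-e_j$. If $i\ne j$, there is one route of each type. They pass through the coordinatewise maximum and minimum of $\lambda$ and $\mu$, both of which are dominant. If $\lambda=\mu$, the number of routes of either type is the number of distinct coordinates of $\lambda$.

For webs, let $x,y$ be the two boundary vertices and $d$ the length of their gap.

- If $d=1$, reverse the edge $xy$.
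- If $d=3$, with path $x,x',y',y$, delete $x$, $y$ and these three edges, and make $x',y'$ boundary vertices.
- If $d\ge5$, do the opposite: push $x,y$ inside, join them across the gap, and give each a new edge to the boundary.

Each operation exchanges the two signs. The third creates an internal face with $d+1\ge6$ edges if $d$ is finite, and no internal face otherwise. The second leaves a gap of length at least 5, since otherwise the original web had a face with two or four edges. So the second and third operations are mutually inverse on nonelliptic webs, and the first is its own inverse. ∎

Now let $s=+^a-^b$, with the signs $+$ on the top and the signs $-$ on the bottom. A *fork* of a web is a gap of length 2 lying within the top or the bottom line.

**Lemma 5.** *A nonelliptic web of type $+^a-^b$ with no fork consists of disjoint edges from bottom to top.*

*Proof.* Suppose some component $C$ is not a single edge, and regard $C$ as a nonelliptic web by itself. Let it have $r$ boundary vertices, $t$ interior vertices, $e$ edges, $f$ internal faces, and gap lengths $d_1,\dots,d_r\ge2$. Then $2e=3t+r$, and $f=e-t-r+1$ by Euler's formula. Hence

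$$\sum_i d_i\le 2e-6f=4r-6,\qquad\text{that is,}\qquad\sum_i(4-d_i)\ge6.$$

At most two gaps contain a vertical side of the rectangle, and they contribute at most 4 to the last sum. The other gaps have even length, so one of them is a fork of $C$.

Choose a narrowest fork among all such components. Suppose a boundary vertex of the whole web lay inside it. The component of that vertex would be confined under the two edges of the fork. It could not be a single edge, so it would have a narrower fork. Thus the chosen gap is a fork of the whole web. ∎

**Proposition 6.** *For every sign string $s$, we have $N(s)=P(s)$.*

*Proof.* We use induction on the length of $s$. By Lemma 4 we may take $s=+^a-^b$. Let $J=\{i:s_i=s_{i+1}\}$. A web has a fork at $i\in J$ if the gap between vertices $i$ and $i+1$ is a fork. Say that a walk has a *fork* at $i$ if its steps $i,i+1$ are $e_u,e_v$ or $-e_v,-e_u$ with $u<v$.

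In a walk with no fork, both label words are weakly decreasing lattice words, so they consist of 1s. There is one such walk if $a=b$ and none otherwise. By Lemma 5 the same holds for webs with no fork.

By inclusion–exclusion, it remains to show that for each nonempty $S\subseteq J$, the same finite number of webs and of walks have forks at all positions in $S$.

Linking $i$ to $i+1$ for each $i\in S$ divides $s$ into blocks. If a block has four or more signs, both numbers are zero: a web would need a vertex of degree at least four, and a walk would need four distinct indices. Otherwise form a shorter string $s'$ by replacing each block of two signs by one opposite sign and deleting each block of three.

*The webs number $N(s')$.* The vertices of a block have a common neighbour. For a block of two, delete them and make that neighbour a boundary vertex. For a block of three, delete their whole three-edge component. These operations are reversible and do not change the internal faces.

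*The walks number $P(s')$.* Replace the steps in a block of two by their sum. Delete the steps in a block of three, whose sum is zero. The original steps can be recovered, and the points to be reinserted are automatically dominant. Indeed, if $\lambda$ and $\lambda+e_u+e_v$ are dominant with $u<v$, then so is $\lambda+e_u$. Likewise $\lambda+e_1$ and $\lambda+e_1+e_2$ are dominant whenever $\lambda$ is. For negative blocks, read the steps backward.

By induction $N(s')=P(s')$, which completes the proof. ∎

**Proof of the Theorem.** By Proposition 2, $\Phi$ maps the $P(+^k-^m)$ tableaux into the set of $N(+^k-^m)$ nonelliptic webs. It is injective by Proposition 3 and (E). The two numbers are equal by Proposition 6, so $\Phi$ is a bijection. ∎
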